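\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{mainlemma}{Lemma~\ref{lem:main} (general form)}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\III}{\mathbf{I}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\CSP}{\mathrm{CSP}}

\title{A Short Route to the Archipelagos of Tractability for\\
Constraint Satisfaction and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Constraint Satisfaction Problem (CSP) and its counting version \#CSP
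can be solved in polynomial time when all constraints come from a suitable
constraint language. They remain tractable on a \emph{scattered class},
where each connected component may choose its own language from a fixed
list. Ganian, Ramanujan and Szeider (SODA 2016, TALG 2017) showed that, for
finite semi-conservative languages, both problems are fixed-parameter
tractable in the size $k$ of a strong backdoor into such a class. Their
algorithm for finding the backdoor combines iterative compression,
important separators, tight separator sequences and the replacement of
boundaried instances.

We give a short proof of their theorem, including the exact detection of
backdoors, which relies only on Menger's theorem and maximum flows. We guess
which languages a single component uses. The guess defines a set of terminals
in the primal graph. If the component contains a terminal, that terminal
points to a backdoor variable. If it contains none, its boundary can be
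replaced by a minimum cut. With a little more work, the parameter dependence
drops from $2^{2^{\bigoh(k)}}$ to $2^{\bigoh(k^4)}$ for detection and to
$2^{\bigoh(k^2\log k)}$ for solving and counting.
\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) one has to give values to
variables so that certain tuples of variables land in prescribed relations.
In \#CSP one has to count the ways of doing so. Both problems are hard in
general, and the classes of instances on which they become easy are known as
islands of tractability. The best understood islands are the classes
$\CSP(\Gamma)$ of instances that take all their relations from a
\emph{constraint language}~$\Gamma$. A line of work starting with
Schaefer~\cite{Schaefer} has classified these completely, for
decision~\cite{Bulatov17,Zhuk} as well as for counting~\cite{Bulatov13}.

An instance outside a tractable class may still be close to it. A
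\emph{strong backdoor}~\cite{WGS} into a class is a set of variables all of
whose instantiations produce a member of the class. Ganian, Ramanujan and
Szeider~\cite{GRS} studied strong backdoors into the \emph{scattered class}
$\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d)$, in which different connected
components may lie on different islands. They proved the following theorem,
where a language is \emph{semi-conservative} if it contains every
one-element unary relation.

\begin{theorem}[\cite{GRS}]\label{thm:main}
Fix finite semi-conservative languages $\Gamma_1,\dots,\Gamma_d$ over a
finite domain~$\DDD$. Let $\III$ be an instance, with arbitrary relations
over $\DDD$, that has a strong backdoor of size $k$ into
$\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d)$. If all $\Gamma_i$ are
tractable, then the satisfiability of $\III$ can be decided in time
$2^{2^{\bigoh(k)}}|\III|^{\bigoh(1)}$. If all $\Gamma_i$ are \#-tractable,
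then the satisfying assignments of $\III$ can be counted within the same time.
\end{theorem}

The backdoor is not part of the input, and the difficulty lies in finding one.
In the next statement, $\Gamma^*$ is the closure of $\Gamma\cup\{\DDD^2\}$
under assignments.

\begin{lemma}[\cite{GRS}]\label{lem:main}
Given $\III$ and $k$, in time $2^{2^{\bigoh(k)}}|\III|^{\bigoh(1)}$ one can
compute a strong backdoor of $\III$ into
$\CSP(\Gamma_1^*)\oplus\dots\oplus\CSP(\Gamma_d^*)$ with at most $k$
variables, or establish that there is none.
\end{lemma}

We give a short, self-contained proof of both statements. The obstacle is that
a backdoor variable acts in two ways: it cuts the instance apart, and it
changes the relations of the constraints in which it occurs. So we cannot
tell in advance which constraints have to be separated from each other. Our
approach is to ignore the changes caused by the backdoor variables that we
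have not found yet. Whenever this misleads us, the constraint responsible
contains one of those variables. In outline, the algorithm works as follows.

\begin{enumerate}
\item We maintain a set $S$ of variables that is contained in some
  unknown backdoor $X$. We pick a variable $v$ in a component that is still
  faulty after instantiating~$S$, and consider the component $K$ that contains
  $v$ after instantiating~$X$.
\item For each assignment of $S$ we guess the language that $K$ uses under
  \emph{one arbitrary} extension of that assignment. A constraint is
  \emph{foreign} if it contradicts this guess when only $S$ is instantiated.
  The variables of foreign constraints are the \emph{terminals}.
\item If $K$ contains a terminal, then any foreign constraint on that terminal
  contains a variable of $X\setminus S$. If $K$ contains no terminal, then its
  boundary can be pushed towards the terminals, as for \textsc{Multiway
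  Cut}. A three-line search based on minimum cuts covers both cases and
  yields a bounded number of candidates for the next variable of~$S$.
\end{enumerate}

The proof in~\cite{GRS} uses iterative compression, treats separating and
non-separating solutions by different algorithms, and handles the former by
recursing on tight separator sequences while replacing boundaried
subinstances by gadgets. None of these steps has a counterpart here. In
particular, the detection algorithm never modifies the instance.

\paragraph{Related Work}
Backdoors are due to Williams, Gomes and Selman~\cite{WGS}. Gaspers et
al.~\cite{GMOSZ} allowed the target language to depend on the instantiation,
and scattered classes~\cite{GRS} let it depend on the component as well.
Backdoor treewidth~\cite{GRStw} and backdoor depth~\cite{DOS} go in another
direction and relax the bound on the size of the backdoor. We know of no
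earlier proof of Lemma~\ref{lem:main} besides the original one.

The closest work concerns vertex deletion to scattered \emph{graph} classes,
which was studied by Jacob et al.~\cite{JKMR}. For classes with finitely many
forbidden induced subgraphs, Jansen, de Kroon and
W{\l}odarczyk~\cite{JKW} gave a single-exponential algorithm. From them we
take the plan of enlarging the component of one vertex, and the observation
that a connected obstruction which meets this component also meets its
boundary. They enumerate the maximal obstruction-free connected sets with a
small neighborhood. To do so they use both closest and farthest minimum cuts,
grow both the source and the sink set, and track three measures of progress.
Their theorem does not cover obstructions that depend on an assignment of the
deleted vertices. We need no such enumeration, and our search has a fixed sink
set and one measure of progress. Bla\v{z}ej et al.~\cite{BJORS} recently
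obtained enumeration results of this kind for hereditary CMSO properties,
using nested sequences of cuts and the replacement of boundaried graphs.

The graph-theoretic ideas that we use are known. Pushing a separator goes back
to Marx~\cite{Marx}, and measuring progress by the size of a minimum cut to
Chen, Liu and Lu~\cite{CLL}; see~\cite[Chapter~8]{book}. G\"oke, Marx and
Mnich~\cite{GMM} show that boundedly many terminals suffice to witness that
some terminal stays reachable after $k$ deletions. Our
Lemma~\ref{lem:search} combines versions of these facts with weaker bounds,
and we prove it directly. What is new is the reduction of backdoor detection
to this lemma, in Lemma~\ref{lem:branch}. The optional speed-up in
Subsection~\ref{sub:faster} adapts an argument of Anand, Lee, Li and
Saranurak~\cite{ALLS}.

\section{Preliminaries}\label{sect:prel}

\subsection{Constraint Satisfaction}

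Fix a finite non-empty domain $\DDD$. A \emph{constraint} $C$ consists of a
sequence $(x_1,\dots,x_r)$ of variables and a relation $Q\subseteq\DDD^r$ of
arity $r\ge 0$. We write $\var(C)=\{x_1,\dots,x_r\}$ and say that $C$
\emph{touches} a set $K$ if $\var(C)\cap K\neq\emptyset$. An \emph{instance}
$\III$ is a finite set of constraints, $\var(\III)$ is the set of its
variables, and $|\III|$ is the length of its encoding. An \emph{assignment of}
$X$ is a map $\alpha:X\to\DDD$. An assignment of $\var(\III)$ is
\emph{satisfying} if it maps the sequence of each constraint to a tuple of
its relation.

For an assignment $\alpha$ of $X$, we obtain the constraint $C|_\alpha$ from
$C$ by keeping the tuples that agree with $\alpha$ and then dropping all
positions that hold a variable of~$X$. We set
$\III|_\alpha=\{C|_\alpha : C\in\III\}$.

A \emph{language} $\Gamma$ is a set of relations over $\DDD$. A constraint is
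\emph{over} $\Gamma$ if its relation lies in $\Gamma$, and $\CSP(\Gamma)$ is
the class of instances with all constraints over~$\Gamma$. A finite language
is \emph{tractable} (\emph{\#-tractable}) if on this class satisfiability can
be decided (satisfying assignments can be counted) in polynomial time. A
language $\Gamma$ is \emph{closed under assignments} if $C|_\alpha$ is over
$\Gamma$ whenever $C$ is. We use this property in the following form:
\begin{equation}\label{eq:closed}
\text{if $C|_\alpha$ is over $\Gamma$ and $\beta$ extends $\alpha$, then
$C|_\beta=(C|_\alpha)|_\beta$ is over $\Gamma$.}
\end{equation}

Let $\Gamma^*$ consist of the relations obtained from members of
$\Gamma\cup\{\DDD^2\}$ by fixing zero or more positions to constants and
dropping these positions. This is the smallest language that contains
$\Gamma\cup\{\DDD^2\}$ and is closed under assignments, and it is finite if
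$\Gamma$ is. If $\Gamma$ is semi-conservative and (\#-)tractable, then
$\Gamma^*$ is (\#-)tractable too, as noted in~\cite{GRS}. Indeed, take an
instance over $\Gamma^*$ and restore each dropped position with a fresh
variable, pinned to its constant by a unary constraint. This preserves the
number of satisfying assignments. Then delete the constraints with relation
$\DDD^2$, which divides that number by $|\DDD|$ for each variable that
disappears. The result lies in $\CSP(\Gamma)$.

\subsection{Parameterized Complexity}

A problem with parameter $k$ is \emph{fixed-parameter tractable} if it has an
algorithm with running time $h(k)|\III|^{\bigoh(1)}$ for a computable
function~$h$; see~\cite{book}. The domain and the languages
$\Gamma_1,\dots,\Gamma_d$ are fixed, and hidden constants may depend on them.
We write $\rho$ for the largest arity in these languages and
$[d]=\{1,\dots,d\}$.

In~\cite{GRS} the polynomial factor is written both as $|\III|^{\bigoh(1)}$
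and as $n^{\bigoh(1)}$, where $n=|\var(\III)|$. The two resulting bounds agree
when no constraint lists a variable twice. (Otherwise $n$ does not bound the
input length at all.) Indeed, each constraint has at most $\rho$ variables
outside a backdoor of size $k$. This leaves $2^{\bigoh(k\log k)}n^\rho$
sequences, with at most $2^{|\DDD|^{k+\rho}}$ relations for each.

\subsection{Backdoors, Primal Graphs and Scattered Classes}

A set $X\subseteq\var(\III)$ is a \emph{strong backdoor} of $\III$ into a class
$\HHH$ if $\III|_\tau\in\HHH$ for all assignments $\tau$ of~$X$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Strong Backdoor Detection into $\HHH$} (\textsc{SBD}$(\HHH)$)\\
\emph{Instance}: A CSP instance $\III$ over $\DDD$ and an integer $k\ge0$.\\
\emph{Task}: Output a strong backdoor of $\III$ into $\HHH$ with at most $k$
variables, or report that there is none.\\
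\emph{Parameter}: $k$.
\end{minipage}}
\end{center}

The \emph{primal graph} of $\III$ has vertex set $\var(\III)$, and two
variables are adjacent if some constraint contains both. In any graph, $N(R)$
is the set of vertices outside $R$ that have a neighbor in~$R$. A vertex set is
\emph{connected} if it induces a connected subgraph, and we identify components
with their vertex sets. We use Menger's theorem in the following
form~\cite{Diestel}: for vertex sets $B$ and $T$, the largest number of
vertex-disjoint $B$--$T$ paths equals the smallest size of a vertex set that
meets all $B$--$T$ paths. A path may consist of a single vertex. A largest
family of such paths can be found in polynomial time by a maximum flow
computation.

An instance belongs to the \emph{scattered class}
$\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d)$ if it can be split into
possibly empty parts $\III_i\in\CSP(\Gamma_i)$, $i\in[d]$, no two of which
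share a variable. If all $\Gamma_i$ are (\#-)tractable, such an instance can
be solved in polynomial time. We evaluate the constraints of arity zero, solve
each component of the primal graph with the algorithm for a language that
contains its relations, and take the conjunction (the product) of the answers.

\section{Strong Backdoors to Scattered Classes}\label{sect:main}

We prove Lemma~\ref{lem:main} in the following form, which applies in
particular to $\Gamma_1^*,\dots,\Gamma_d^*$.

\begin{mainlemma}
If $\Gamma_1,\dots,\Gamma_d$ are finite and closed under assignments, then
$\textsc{SBD}(\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d))$ has an algorithm
with running time $2^{2^{\bigoh(k)}}|\III|^{\bigoh(1)}$.
\end{mainlemma}

The theorem follows from it in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Gamma_i\subseteq\Gamma_i^*$, the promised backdoor is also a strong
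backdoor into $\CSP(\Gamma_1^*)\oplus\dots\oplus\CSP(\Gamma_d^*)$. Hence
Lemma~\ref{lem:main} finds a strong backdoor $X$ into this class with
$|X|\le k$. By Section~\ref{sect:prel}, the instance $\III|_\tau$ can be solved
in polynomial time for each of the at most $|\DDD|^k$ assignments $\tau$
of~$X$. We return the disjunction of the answers, or their sum when counting.
\end{proof}

From now on $\Gamma_1,\dots,\Gamma_d$ are finite and closed under assignments.
We fix an input $(\III,k)$ with variable set $V$ and primal graph~$G$. By a
\emph{backdoor} we mean a strong backdoor into
$\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d)$, and a \emph{solution} is a
backdoor with at most $k$ variables.

\begin{observation}\label{obs:pre}
If there is a solution, then every $C\in\III$ has at most $\rho+k$ variables,
and for every assignment $\alpha$ of $\var(C)$ the arity-zero constraint
$C|_\alpha$ is over some~$\Gamma_i$.
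\end{observation}

\begin{proof}
Let $X$ be a solution, and let $\tau$ be an assignment of $X$ that agrees with
$\alpha$ on $X\cap\var(C)$. Then $C|_\tau$ is over some $\Gamma_i$. So
$|\var(C)\setminus X|\le\rho$, and $C|_\alpha=(C|_\tau)|_\alpha$ is over
$\Gamma_i$ as well.
\end{proof}

We test the two conditions, in this order, in time
$2^{\bigoh(k)}|\III|^{\bigoh(1)}$ and reject if one fails. So we may assume
that both hold.

\paragraph{Organization of the rest of the section.}
Subsection~\ref{sub:good} describes backdoors in terms of the primal graph.
Subsection~\ref{sub:search} contains the one graph algorithm that we need, and
Subsection~\ref{sub:branch} completes the proof of Lemma~\ref{lem:main}.
Subsection~\ref{sub:faster} improves the running times and is not needed for
that proof.

\subsection{Good sets}\label{sub:good}

\begin{definition}
A set $K\subseteq V$ is \textbf{good} if for every assignment $\alpha$ of
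$V\setminus K$ there is an $i\in[d]$ such that $C|_\alpha$ is over $\Gamma_i$
for all $C\in\III$ that touch~$K$.
\end{definition}

\begin{lemma}\label{lem:good}
Subsets of good sets are good. A set $X\subseteq V$ is a backdoor if and only
if all components of $G-X$ are good. Whether a component of $G-X$ is good can
be tested in time $|\DDD|^{|X|}|\III|^{\bigoh(1)}$.
\end{lemma}

\begin{proof}
Let $K$ be good and $K'\subseteq K$. An assignment of $V\setminus K'$ extends
an assignment of $V\setminus K$, and by~\eqref{eq:closed} the index that works
for the latter also works for the former. So $K'$ is good.

Now let $K$ be a component of $G-X$. A constraint that touches $K$ has all its
variables in $K\cup X$. Hence $K$ is good if and only if, for every assignment
$\tau$ of $X$, the instance
$\III_{K,\tau}=\{C|_\tau : C\in\III \text{ touches } K\}$ lies in some
$\CSP(\Gamma_i)$. This gives the test. Since $K$ is connected, any splitting of
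$\III|_\tau$ into parts without common variables keeps $\III_{K,\tau}$ within
one part. So if $X$ is a backdoor, then $K$ is good. Conversely, $\III|_\tau$
consists of the instances $\III_{K,\tau}$, which share no variables, and of
constraints of arity zero. By Observation~\ref{obs:pre}, each of the latter is
over some~$\Gamma_i$. So if all components are good, then $X$ is a backdoor.
\end{proof}

\subsection{Finding a terminal or a separator}\label{sub:search}

The next lemma concerns an unknown connected set $K$ with few neighbors. It
either exhibits a terminal in $K$, or it encloses $K$ in a terminal-free set
whose boundary is no larger.

\begin{lemma}\label{lem:search}
Given a graph $H$, a vertex $v$, a vertex set $T$ and an integer $k\ge 1$, one
can compute in time $(k+2)^{k+1}|H|^{\bigoh(1)}$ a set $Z\ni v$ of at most
$(k+2)^{k+1}$ vertices such that every connected set $K\ni v$ with
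$|N(K)|\le k$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $K\cap T\cap Z\neq\emptyset$;
\item[(b)] there is a set $R\supseteq K$ with $R\cap T=\emptyset$,
  $|N(R)|\le|N(K)|$ and $N(R)\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two standard facts about minimum cuts. Let $A$ be a vertex set
disjoint from~$T$. An \emph{$A$-region} is a set $R\supseteq A$ disjoint
from~$T$. Let $\lambda(A)$ be the least value of $|N(R)|$ over all $A$-regions,
and call the regions that attain it \emph{optimal}. Note that
\begin{equation}\label{eq:path}
\text{for every set $R\supseteq A$, a path that starts in $N(A)$ and avoids
$N(R)$ lies inside $R$.}
\end{equation}

First, $\lambda(A)$ is the largest number of disjoint $N(A)$--$T$ paths in
$H-A$, and so it can be computed in polynomial time. Indeed,
by~\eqref{eq:path} the neighborhood of an $A$-region meets all these paths.
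Conversely, if a vertex set $P$ of $H-A$ meets them all, then the vertices
reachable from $A$ in $H-P$ form an $A$-region whose neighborhood lies in~$P$.
Now apply Menger's theorem.

Second, some optimal $A$-region $R(A)$ contains all the others. Writing
$N[R]=R\cup N(R)$, we have $N[R\cup R']=N[R]\cup N[R']$ and
$N[R\cap R']\subseteq N[R]\cap N[R']$. Since $|N(R)|=|N[R]|-|R|$, this gives
\[
|N(R\cup R')|+|N(R\cap R')|\le|N(R)|+|N(R')|.
\]
If $R$ and $R'$ are optimal, then both terms on the left are at least
$\lambda(A)$, so $R\cup R'$ is optimal. Thus $R(A)$ exists. For a vertex
$u\notin T$ it follows that $\lambda(A\cup\{u\})=\lambda(A)$ if $u\in R(A)$,
and $\lambda(A\cup\{u\})>\lambda(A)$ otherwise. In particular, $R(A)$ can be
computed in polynomial time.

\smallskip\noindent\emph{The algorithm.}
Start with $Z=\emptyset$ and call $\textsc{Grow}(\{v\})$. The call
$\textsc{Grow}(A)$ adds $A$ to $Z$ and then carries out the first step that
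applies.
\begin{enumerate}
\item If $A\cap T\ne\emptyset$, stop.
\item If $\lambda(A)>k$, find $k+1$ disjoint $N(A)$--$T$ paths and add their
  last vertices to $Z$.
\item Otherwise, call $\textsc{Grow}(A\cup\{p\})$ for every $p\in N(R(A))$.
\end{enumerate}
A call that recurses has $\lambda(A)$ children, where $1\le\lambda(A)\le k$.
Each child either stops in Step~1 or has a larger value of~$\lambda$. So the
recursion has depth at most $k$, and there are at most $(k+1)^k$ calls. Each
takes polynomial time and adds at most $k+2$ new vertices to~$Z$.

\smallskip\noindent\emph{Correctness.}
Given $K$, consider a call $\textsc{Grow}(A)$ with $A\subseteq K$ and $A$ as
large as possible. If it carries out Step~1, then (a) holds. If it carries out
Step~2, then one of the $k+1$ paths avoids $N(K)$. By~\eqref{eq:path} this path
lies in $K$, and again (a) holds. Suppose it carries out Step~3, and let
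$R=R(A)$. The recursive calls add $N(R)$ to~$Z$. By the choice of $A$, no vertex
of $N(R)$ lies in~$K$. As $K$ is connected and contains $v\in R$, we get
$K\subseteq R$. Thus $K$ is an $A$-region, so $|N(R)|=\lambda(A)\le|N(K)|$ and
(b) holds.
\end{proof}

\subsection{Solving general instances}\label{sub:branch}

\begin{lemma}\label{lem:branch}
Let $S\subseteq V$ be a set of fewer than $k$ variables that is not a backdoor,
and let $m=d^{|\DDD|^{|S|}}$. In time
$m\,2^{\bigoh(k\log k)}|\III|^{\bigoh(1)}$ one can compute a set
$Y\subseteq V\setminus S$ of at most $m\,2^{\bigoh(k\log k)}$ variables with
the following property: if some solution contains $S$, then some solution
contains $S$ and meets~$Y$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:good} to find a component $H$ of $G-S$ that is not good, and
pick $v\in H$. Throughout this proof, $N(\cdot)$ refers to the graph induced
by~$H$.

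Let $f$ range over the $m$ maps that give each assignment $\sigma$ of $S$ an
index $f(\sigma)\in[d]$. Call $C\in\III$ \emph{$f$-foreign} if there is a
$\sigma$ for which $C|_\sigma$ is not over $\Gamma_{f(\sigma)}$. Let $T_f$ be the
set of variables of $H$ that occur in an $f$-foreign constraint. For each
$t\in T_f$ fix one such constraint $C_{f,t}$ that contains~$t$. Let $Z_f$ be
the output of Lemma~\ref{lem:search} for $(H,v,T_f,k)$, and put
\[
Y=\bigcup_f\Bigl(Z_f\;\cup\bigcup_{t\in T_f\cap Z_f}
\bigl(\var(C_{f,t})\setminus S\bigr)\Bigr).
\]
The bounds on size and time follow from Lemma~\ref{lem:search} and
Observation~\ref{obs:pre}.

Let $X\supseteq S$ be a solution. Since $v\in Y$, we may assume that
$v\notin X$. Let $K$ be the component of $G-X$ that contains~$v$. Then
$K\subseteq H$ and $N(K)\subseteq X\setminus S$, and $K$ is good. Extend each
assignment $\sigma$ of $S$ arbitrarily to an assignment $\alpha_\sigma$ of
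$V\setminus K$. Choose $f(\sigma)$ so that $C|_{\alpha_\sigma}$ is over
$\Gamma_{f(\sigma)}$ for all $C$ that touch~$K$. We apply the guarantee of
Lemma~\ref{lem:search} for this map $f$ to the set~$K$.

\smallskip\noindent\emph{Case (a): there is a variable
$t\in K\cap T_f\cap Z_f$.}
The constraint $C=C_{f,t}$ touches $K$, so $\var(C)\subseteq K\cup X$. If we
had $\var(C)\subseteq K\cup S$, then $C|_\sigma=C|_{\alpha_\sigma}$ would be
over $\Gamma_{f(\sigma)}$ for every $\sigma$, and $C$ would not be $f$-foreign.
Hence $C$ contains a variable of $X\setminus S$. This variable lies in $Y$, so
$X$ is the required solution.

\smallskip\noindent\emph{Case (b): there is a set $R$ with
$K\subseteq R\subseteq H\setminus T_f$, $|N(R)|\le|N(K)|$ and
$N(R)\subseteq Y$.}
We first check that $R$ is good. Let $\alpha$ be an assignment of
$V\setminus R$ and let $\sigma$ be its restriction to~$S$. A constraint $C$
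that touches $R$ is not $f$-foreign. So $C|_\sigma$ is over
$\Gamma_{f(\sigma)}$, and by~\eqref{eq:closed} so is $C|_\alpha$.

Since $H$ is not good, $R$ is a non-empty proper subset of the connected set
$H$, and therefore $N(R)\neq\emptyset$. Thus
\[
X'=\bigl(X\setminus N(K)\bigr)\cup N(R)
\]
contains $S$, meets $Y$ and has at most $k$ elements. By Lemma~\ref{lem:good}
it remains to show that each component $L$ of $G-X'$ is contained in a good
set. All neighbors of $R$ in $G$ lie in $S\cup N(R)\subseteq X'$, so either
$L\subseteq R$ or $L\cap R=\emptyset$. In the first case we are done. In the
second case $L$ avoids $R\cup N(R)$, which contains $N(K)$, and it also avoids
$X\setminus N(K)$. So $L$ avoids $X$ and lies within a component of $G-X$,
which is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Start with $S=\emptyset$. Test with Lemma~\ref{lem:good} whether $S$ is a
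backdoor, and if so, output it. If it is not and $|S|=k$, abandon the branch.
Otherwise compute $Y$ by Lemma~\ref{lem:branch} and recurse on $S\cup\{y\}$ for
each $y\in Y$. If a solution exists, then by Lemma~\ref{lem:branch} there is a
branch along which $S$ is always contained in some solution, and this branch
ends by outputting one. The search tree has depth at most $k$ and degree
$2^{2^{\bigoh(k)}}$, so it has $2^{2^{\bigoh(k)}}$ nodes. Each node takes time
$2^{2^{\bigoh(k)}}|\III|^{\bigoh(1)}$.
\end{proof}

\subsection{Improving the running time}\label{sub:faster}

The only doubly exponential quantity above is the number of maps~$f$. There
are two ways to avoid it.

\begin{proposition}
Theorem~\ref{thm:main} holds with running time
$2^{\bigoh(k^2\log k)}|\III|^{\bigoh(1)}$.
\end{proposition}

\begin{proof}
We work with the languages $\Gamma_i^*$ and instantiate each variable as soon
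as it is chosen, so that $S$ stays empty. On input $(\III,k)$, give up if a
condition of Observation~\ref{obs:pre} fails. If $\emptyset$ is a backdoor,
solve $\III$ directly. If it is not and $k=0$, give up. Otherwise apply
Lemma~\ref{lem:branch} with $S=\emptyset$, where $m=d$, and recurse on
$(\III|_{y\mapsto a},k-1)$ for all $y\in Y$ and $a\in\DDD$. If for some $y$ all
$|\DDD|$ calls return an answer, return the disjunction or the sum of these
answers. Otherwise give up.

Every answer that is returned is correct. If $X$ is a solution and $y\in X$,
then $X\setminus\{y\}$ is a backdoor of each $\III|_{y\mapsto a}$. So by
Lemma~\ref{lem:branch} and induction on $k$, the procedure does not give up
when a solution exists. The recursion has depth at most $k$ and degree
$2^{\bigoh(k\log k)}$.
\end{proof}

For detection we use the idea, taken from~\cite{ALLS}, that $k(k+1)$ terminals
suffice to certify that a separator of size at most $k$ cannot be pushed any
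further.

\begin{proposition}
Lemma~\ref{lem:main} holds with running time
$2^{\bigoh(k^4)}|\III|^{\bigoh(1)}$.
\end{proposition}

\begin{proof}
In the construction of $Y$, replace the maps $f$ by the partial maps $g$ that
are defined on at most $k(k+1)$ assignments of~$S$. In the definition of
$g$-foreign, $\sigma$ now ranges over the domain of~$g$. There are
$2^{\bigoh(k^3)}$ such maps, which gives the stated running time. To see that
$Y$ keeps its property, let $X$, $K$ and $f$ be as in the proof of
Lemma~\ref{lem:branch}.

Suppose that $K$ meets $T_f$. Then it meets $T_g$ for the restriction $g$ of
$f$ to some single assignment. This rules out alternative~(b) of
Lemma~\ref{lem:search} for $T_g$, so (a) holds. Since $g$-foreign constraints
are $f$-foreign, the argument of Case~(a) applies.

Suppose now that $K$ avoids $T_f$, and let $s=|N(K)|$. Choose $R$
inclusion-maximal among the connected sets with
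$K\subseteq R\subseteq H\setminus T_f$ and $|N(R)|\le s$. The argument of
Case~(b) applies once we show that $N(R)\subseteq Y$.

For each $p\in N(R)$ there is a set $W_p\subseteq T_f$ of at most $k+1$
vertices that meets every $R'\supseteq R\cup\{p\}$ with $|N(R')|\le s$. If
$p\in T_f$, take $W_p=\{p\}$. If not, then $\lambda(R\cup\{p\})>s$ with respect
to $T_f$. Otherwise the component of an optimal region that contains
$R\cup\{p\}$ would contradict the maximality of~$R$. So there are $s+1$
disjoint paths from $N(R\cup\{p\})$ to $T_f$, and by~\eqref{eq:path} their last
vertices form a suitable set~$W_p$.

The sets $W_p$ have at most $k(k+1)$ vertices in total, and one assignment of
$S$ witnesses the membership of each of them in $T_f$. So they all lie in $T_g$
for a restriction $g$ of $f$ to at most $k(k+1)$ assignments. Apply the
guarantee of Lemma~\ref{lem:search} for $T_g$ to the set~$R$. Since $R$ avoids
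$T_g\subseteq T_f$, we obtain a set $R'\supseteq R$ that avoids $T_g$ and
satisfies $|N(R')|\le s$ and $N(R')\subseteq Z_g$. As $R'$ avoids every $W_p$,
it contains no $p\in N(R)$. Hence $N(R)\subseteq N(R')\subseteq Y$.
\end{proof}

\section{Concluding Remarks}

Strong backdoors into scattered classes can be found by a bounded search tree
whose only graph subroutine is a minimum cut computation. The detection
algorithm uses little about the languages: their arity is bounded, membership
is easy to test, and they are closed under assignments.

We have favored short arguments over the best bounds, and we do not expect the
exponents in Subsection~\ref{sub:faster} to be optimal. It would be interesting
to know whether the running time in Theorem~\ref{thm:main} can be lowered to
$2^{\bigoh(k)}|\III|^{\bigoh(1)}$, as for scattered graph classes~\cite{JKW},
and whether finding a smallest backdoor is inherently more expensive than
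solving the instance.

\end{document}
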